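\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{condition}{Assumption}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sD}{\mathsf D}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Large deviations for invariant measures of stochastic Burgers equations with rough noise: sharp range and scaling}
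\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the invariant measures of the stochastic Burgers equation on $(0,1)$ with Dirichlet boundary condition and noise covariance $\e Q_\e$, where $Q_\e$ is $A^\alpha$, $A=-\Delta$, or a regularisation of it. A large deviations principle with the quasi-potential as rate function was known for $\alpha<1/2$. We treat every $\alpha<3/2$. In a space of distributions, the principle holds if and only if $\e\Tr(A^{-3}Q_\e^2)\to0$. For $\alpha<5/4$ this is automatic and no regularisation is needed. At the critical scaling the rate function changes, and beyond it the speed changes too. In $L^2(0,1)$, the principle holds if and only if $\alpha<1$ and $\e\Tr(A^{-1}Q_\e)\to0$.

\medskip\noindent
{\bf MSC2020 subject classifications:} Primary 60H15, 60F10; secondary 37L40, 60H17.
\end{abstract}

\tableofcontents

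\section{Introduction}

This paper concerns the invariant measures $\nu_\e$ of the stochastic Burgers equation
\begin{equation}\label{sbe}
\partial_tu=\Delta u+\tfrac12D(u^2)+\sqrt{\e Q_\e}\,\partial_tW,\qquad t\ge0,\ \xi\in(0,1),
\end{equation}
with $u(t,0)=u(t,1)=0$, in the limit $\e\to0$. Here $D=\partial_\xi$ and $\partial_tW$ is space-time white noise. With $A=-\Delta$, the covariances of main interest are
\begin{equation}\label{Q}
Q_\e=A^\alpha\big(I+\delta(\e)A^\beta\big)^{-1},\qquad 0\le\delta(\e)\to0 .
\end{equation}
We ask for which $\alpha$ and $\delta(\e)$ the measures $\nu_\e$ satisfy a large deviations principle (LDP) whose rate function is the quasi-potential $U^\alpha$ of the covariance $A^\alpha$.

LDPs for invariant measures of SPDEs were proved by Sowers \cite{Sow} and Cerrai and R\"ockner \cite{CR} for reaction-diffusion equations, by Brze\'zniak and Cerrai \cite{BC} and Cerrai and Paskal \cite{CP} for the 2D Navier--Stokes equations, and by Klose and Mayorcas \cite{KM} for the $\Phi^4_3$ measure. For \eqref{sbe}--\eqref{Q}, Bai, Feng and Zhao \cite[Theorem 5.1]{BFZ} obtained the LDP in $H=L^2(0,1)$ when
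\[
0\le\alpha<\tfrac12,\qquad \tfrac12<\beta-\alpha<1,\qquad \e\,\delta(\e)^{-(1+2\alpha)/(2\beta)}\to0 .
\]
The last condition says that $\e\Tr Q_\e\to0$. Liu, Tang and Zhang \cite{LTZ} treated trace class noise through stationary solutions. Recently Bai, Feng and Zhao \cite{BFZ2} proved the LDP for the fixed covariance $A^\alpha$, again with $\alpha<1/2$; related exponential estimates are due to De Vecchi, Jan\'ak and Priola \cite{DJP}. For $\alpha\ge1/2$ the equation with covariance $A^\alpha$ has no function-valued solution. We know of no earlier LDP for $\nu_\e$ in that range, apart from the case $Q_\e=A$, where $\nu_\e$ is a white noise.

We answer the question for all $\alpha<3/2$. In $H$, the LDP holds exactly when $\alpha<1$ and $\e\Tr(A^{-1}Q_\e)\to0$ (Theorem \ref{thmH}). In the topology of uniform convergence of primitives, and in its H\"older refinements, the deciding quantity is
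\begin{equation}\label{kappa}
\kappa_\e:=\e\Tr(A^{-3}Q_\e^2).
\end{equation}
Theorem \ref{main} gives four regimes.
\begin{itemize}
\item If $\kappa_\e\to0$, the LDP holds with rate function $U^\alpha$. This covers every $\alpha<5/4$ and every choice of $\delta(\e)$, including $\delta\equiv0$.
\item If $\kappa_\e\to\kappa\in(0,\infty)$, the LDP holds with the strictly smaller quasi-potential of $A^\alpha+\frac\kappa8A$.
\item If $\kappa_\e\to\infty$ and $\e\kappa_\e\to0$, the LDP holds with speed $(\e\kappa_\e)^{-1}$ and rate function $8\|\cdot\|_H^2$.
\item If $\e\kappa_\e$ stays away from $0$, the invariant measures do not concentrate at $0$.
\end{itemize}
For $\alpha\ge3/2$, $U^\alpha$ is not a good rate function in these topologies (Proposition \ref{U}). We make no claim about weaker topologies in that range. The positive results follow from Theorem \ref{general}, which also allows degenerate noise.

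The proofs use the Cole--Hopf transformation, and several ideas come from earlier work. Its use for the ergodic theory of Burgers equation is due to Sinai \cite{Sin}. The normalised solution and Birkhoff's contraction argument \cite{Bir} appear in Rosati \cite{Ros} and Gu and Komorowski \cite{GK}. Lei and Su \cite{LS} use the transformation for numerical approximation when $\alpha<1/2$. Our norms are truncated versions of the difference norms of Hu, Huang, L\^e, Nualart and Tindel \cite{HHLNT}; see Li, Wang and Zhang \cite{LWZ} for finite time LDPs in their setting. The threshold $\alpha=5/4$ is the known variance blow-up threshold for the KPZ equation \cite{Hos}. Hairer \cite{Hai} and Gerencs\'er and Toninelli \cite{GT} showed that a new white noise appears beyond it; see also Dareiotis and Gerencs\'er \cite{DG}. The term $\frac\kappa8A$ is a large deviations counterpart of their results. A rate function that depends on the relative size of noise and cutoff was found for another equation by Hairer and Weber \cite{HW}. We use the variational method of Budhiraja and Dupuis \cite{BD}. Our treatment of long controlled paths is the usual one, as in \cite{Sow,BC,BFZ,BFZ2}.

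Two points are specific to this paper. First, our estimates are uniform over all initial probability measures for the transformed equation, and they lose nothing at the critical scaling. No exponential estimate for $\nu_\e$ is therefore needed. Second, we compute the energy that the solution carries at high frequencies, and construct controls that exploit it.

Section \ref{s2} fixes the notation. Section \ref{s3} constructs the solution and its invariant measure and identifies the limits of controlled paths. Section \ref{s4} studies the rate function. The main theorems are stated and proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}

Let $e_k=\sqrt2\sin(k\pi\xi)$, $\lambda_k=(k\pi)^2$ and $H^s=D(A^{s/2})$. Write $W=\sum_kW_ke_k$ and $\sqrt{Q_\e}e_k=\sigma_{\e,k}e_k$. If $\Tr(A^{-1}Q_\e)<\infty$, the mild solution of \eqref{sbe} is $u=Z+v$, where $Z(t)=\int_0^te^{-(t-s)A}\sqrt{\e Q_\e}\,dW$ and $v\in C([0,T];H)$ solves
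\begin{equation}\label{mild}
v(t)=e^{-tA}u(0)+\tfrac12\int_0^te^{-(t-s)A}D\big((v+Z)^2\big)\,ds .
\end{equation}
The map $Z\mapsto v$ is well defined and locally Lipschitz from $L^4((0,T)\times(0,1))$ to $L^\infty(0,T;H)$ \cite[Proposition 3.1, Lemma 3.2]{BFZ}.

Put $h_u(\xi)=\int_0^\xi u$. For $0\le\theta<1/2$, let $E^\theta$ be the completion of $H$ in the norm $\|h_u\|_{C^\theta[0,1]}$. It is a separable Banach space, and $H^s\subset E^\theta$ compactly when $s>\theta-1/2$.

A rate function $I$ on a Polish space is \emph{good} if its level sets $\{I\le c\}$ are compact. For such $I$, the LDP with speed $1/\e$ is equivalent to
\begin{equation}\label{laplace}
\lim_{\e\to0}-\e\log\int e^{-F/\e}\,d\nu_\e=\inf(F+I)
\end{equation}
for all bounded continuous $F$ \cite[Section 1.2]{DE}. The speed is $1/\e$ unless stated otherwise.

\begin{definition}\label{defU}
For a covariance $Q$ diagonal in $(e_k)$, let $U_Q(\phi)$ be the infimum of $\frac12\int_0^T\|f\|_H^2dt$ over all $T>0$, $f$ and $u$ such that
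\[
\partial_tu+Au=\tfrac12D(u^2)+\sqrt Qf,\qquad u(0)=0,\quad u(T)=\phi,
\]
and $u\in C([0,T];H^{-s})\cap L^2(0,T;H^{1-s})$ for some $s<1/2$. Let $\bar U_Q$ be the lower semi-continuous envelope of $U_Q$ on $E^0$, and put $U^\alpha=U_{A^\alpha}$.
\end{definition}
For $\alpha<1/2$ this is the quasi-potential of \cite{BFZ}, by Proposition 4.1 there.

\subsection{The Cole--Hopf transformation}

We work on $\T=\mathbb R/2\mathbb Z$ with normalised Lebesgue measure and inner product $\ip{\cdot,\cdot}$. Let $\cH^s$ be the Sobolev spaces on $\T$, with norms $\|\phi\|_s=\|(1-\Delta)^{s/2}\phi\|_{L^2}$, and let $S_t=e^{t\Delta}$. We identify $H^s$ with the odd elements of $\cH^s$. The even functions have the orthonormal basis $c_0=1$, $c_k=-\sqrt2\cos(k\pi\xi)$, and $Dc_k=k\pi e_k$. We often use
\begin{equation}\label{prod}
\|\phi\psi\|_s\le C\|\phi\|_{s'}\|\psi\|_s,\qquad s'>\tfrac12,\quad |s|\le s'.
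\end{equation}

Put $a_k=a_{\e,k}=\sigma_{\e,k}/(2k\pi)$ and $B=\sum_{k\ge1}a_kc_kW_k$, so that $2DB=\sqrt{Q_\e}W$. For smooth noise, if $\Psi$ is even and positive and $d\Psi=\Delta\Psi\,dt+\sqrt\e\,\Psi\circ dB$, then $u=2D\log\Psi$ solves \eqref{sbe}. A factor depending only on time does not change $u$. Since $c_k^2=1+\cos(2k\pi\xi)$, we are led to the It\^o equation
\begin{equation}\label{she}
d\Psi=(\Delta+V_\e)\Psi\,dt+\sqrt\e\,\Psi\,dB,\qquad V_\e=\frac\e2\sum_{k\ge1}a_k^2\cos(2k\pi\xi).
\end{equation}
Note that
\begin{equation}\label{V}
\kappa_\e=16\,\e\sum_ka_k^4/\lambda_k,\qquad \|V_\e\|_{-1}^2\le C\e\kappa_\e .
\end{equation}
It is enough to prove each limit theorem along sequences $\e\to0$.

\begin{condition}\label{A1}
There are $\gamma\in(0,1/2)$, $C_0>0$, $\vartheta=\vartheta_\e\in(0,1]$ and $N=N_\e\in[2,\infty]$ such that, with $w_k=\vartheta(k\wedge N)^{2\gamma}$:
\begin{itemize}
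\item[(a)] $a_k^2\le C_0w_k$, and $\bar\kappa_\e:=\e\sum_kw_k^2/k^2$ is bounded;
\item[(b)] $\sigma_{\e,k}\to\sigma_{0,k}$ for each $k$, and $\kappa_\e\to\kappa\in[0,\infty)$;
\item[(c)] either $\bar\kappa_\e\to0$, or $a_k>0$ and $|\log(a_{k+1}/a_k)|\le C_0/k$ for all $k$ and $\e$.
\end{itemize}
\end{condition}
Under this assumption $\kappa_\e\le C\bar\kappa_\e$ and $\|V_\e\|_{-1}\to0$. We set
\begin{equation}\label{Qbar}
\bar Q=Q_0+\frac\kappa8A,\qquad \bar a_k^2=a_{0,k}^2+\frac\kappa{32}\quad(k\ge0,\ a_{0,0}:=0).
\end{equation}
The eigenvalues of $\bar Q$ are $4\lambda_k\bar a_k^2$, $k\ge1$.

\subsection{Norms and semigroups}

Fix $\theta\in(0,\frac12-\gamma)$, and then $p$ and $r$ with $\frac12+\theta<r<1-\gamma-\frac3p$. Put
\[
\gamma'=\frac1q=\gamma+\frac1p,\qquad b=\frac12-\frac1{4p}.
\]
Then $2<q<p$ and $p>4$. Let $\nabla_y\phi=\phi(\cdot+y)-\phi$ and $\varrho(dy)=\vartheta y^{-1-2\gamma}\mathbf 1_{[1/N,1]}(y)\,dy$. Define
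\[
[\phi]_m^2=\int\|\nabla_y\phi\|_{L^m}^2\varrho(dy),\qquad \|\phi\|_X=\|\phi\|_{L^p}+[\phi]_q,\qquad
\ip{\phi,\psi}_a=\sum_{k\ge1}a_k^2\ip{\phi,c_k}\ip{\psi,c_k},
\]
and $|\phi|_a^2=\ip{\phi,\phi}_a$. These depend on $\e$. The constants below do not, unless we say so.

\begin{lemma}\label{norms}
If $a_k^2\le C_0w_k$, then
\[
|\phi|_a\le C[\phi]_2,\qquad \|\Phi\|_X\le C\|\Phi\|_{1/2-1/p},\qquad |\Phi\varphi|_a\le C\|\Phi\|_X\|\varphi\|_{\gamma'} .
\]
\end{lemma}
\begin{proof}
Let $y_0=\max\{1/N,1/(2k)\}$. The average of $1-\cos(k\pi y)$ over $[y_0,2y_0]$ is bounded below, so $\int(1-\cos k\pi y)\varrho(dy)\ge cw_k$. Parseval's identity gives the first bound. We also have $\int\|\nabla_y\phi\|_s^2\varrho(dy)\le C\|\phi\|_{s+\gamma}^2$, and $\cH^{1/2-1/m}\subset L^m$ for $2\le m<\infty$. These two facts give the second bound. Finally,
\begin{equation}\label{leib}
\nabla_y(\Phi\varphi)=\varphi\nabla_y\Phi+\Phi(\cdot+y)\nabla_y\varphi .
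\end{equation}
H\"older's inequality and the same two facts give $[\Phi\varphi]_2\le C[\Phi]_q\|\varphi\|_{1/q}+C\|\Phi\|_{L^p}\|\varphi\|_{\gamma+1/p}$.
\end{proof}

Let $\|\phi\|_{\pm1,t}=\|(1-t\Delta)^{\pm1/2}\phi\|_0$. A family $(K_t)_{0<t\le T}$ of self-adjoint operators preserving even functions is \emph{of class $\Lambda$} if $\|K_t\phi\|_{1,t}\le\Lambda\|\phi\|_{-1,t}$. For $\sD\in\{I,\nabla_y\}$ put $d_t(I)=1$ and $d_t(\nabla_y)=1\wedge(|y|/\sqrt t)$. The Dirac mass at $x$ is $\dirac_x$.

\begin{lemma}\label{semi}
Let $V,V'\in\cH^{-1}$ be even, with norms at most $C_1T^{-1/4}$, and let $P_t=e^{t(\Delta+V)}$, $P_t'=e^{t(\Delta+V')}$ be defined by quadratic forms. Then $P$ is of class $C$, and
\begin{equation}\label{PP}
\|(P_t-P'_t)\phi\|_{1,t}\le Ct^{1/4}\|V-V'\|_{-1}\|\phi\|_{-1,t},\qquad t\le T.
\end{equation}
If $K$ is of class $\Lambda$, then
\begin{align}
\|K_t\phi\|_{s'}&\le C\Lambda t^{-(s'-s)/2}\|\phi\|_s,\qquad -1\le s\le0\le s'\le1,\label{K1}\\
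\sup_x\|\sD'K_t\sD\dirac_x\|_0^2&\le C\Lambda^2t^{-1/2}d_t(\sD)\,d_t(\sD').\label{K2}
\end{align}
The constants depend only on $C_1$ and $T\vee1$.
\end{lemma}
\begin{proof}
We have $\|\phi\|_1\le Ct^{-1/2}\|\phi\|_{1,t}$ and $\|\phi\|_{L^\infty}\le Ct^{-1/4}\|\phi\|_0^{1/2}\|\phi\|_{1,t}^{1/2}$. Hence
\[
t|\ip{V,\phi\psi}|\le Ct^{1/4}\|V\|_{-1}\|\phi\|_{1,t}\|\psi\|_{1,t},\qquad
t|\ip{V,\phi^2}|\le CC_1\|\phi\|_0^{1/2}\|\phi\|_{1,t}^{3/2}.
\]
For a large constant $\lambda$, the form of $L=\lambda-t(\Delta+V)$ is therefore comparable with $\|\cdot\|_{1,t}^2$, and so is that of $L'=\lambda-t(\Delta+V')$. The spectral theorem shows that $P_t=e^\lambda e^{-L}$ is of class $C$. It also bounds $(z-L)^{-1}$ and $(z-L')^{-1}$ from $\|\cdot\|_{-1,t}$ to $\|\cdot\|_{1,t}$, uniformly on the rays $\arg z=\pm\pi/4$. Now \eqref{PP} follows from
\[
e^{-L}-e^{-L'}=\frac1{2\pi i}\int e^{-z}(z-L)^{-1}(L-L')(z-L')^{-1}dz,
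\]
where the integral is over these rays. The last two bounds follow from the Fourier estimates
\begin{gather*}
\|\phi\|_{s'}\le Ct^{-s'/2}\|\phi\|_{1,t},\qquad \|\phi\|_{-1,t}\le Ct^{s/2}\|\phi\|_s,\\
\|\sD\dirac_x\|_{-1,t}^2\le Ct^{-1/2}d_t(\sD),\qquad \|\sD'\phi\|_0^2\le Cd_t(\sD')\|\phi\|_{1,t}^2 .\qedhere
\end{gather*}
\end{proof}

\section{Estimates and limits for paths}\label{s3}

\subsection{The controlled equation}

Fix $T>0$ and let $P_t=e^{t(\Delta+V_\e)}$. Let $\cM$ be the compact space of even probability measures on $\T$. Let $\cA_G$ be the set of predictable $f=\sum f_ke_k$ with $\|f\|_{L^2(0,T;H)}\le G$ a.s., and put $g_f=\sum a_kf_kc_k$. Lemma \ref{norms} and duality give
\begin{equation}\label{drift}
\|\Phi g_f\|_{-\gamma'}\le C\|\Phi\|_X\|f\|_H .
\end{equation}
For predictable $\Phi$, define
\[
J_K[\Phi](t)=\int_0^tK_{t-s}(\Phi g_f)\,ds,\qquad M_K[\Phi](t)=\sqrt\e\sum_ka_k\int_0^tK_{t-s}(\Phi c_k)\,dW_k .
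\]
The controlled version of \eqref{she}, started from $\mu\in\cM$, is
\begin{equation}\label{cshe}
\Psi(t)=P_t\mu+J_P[\Psi](t)+M_P[\Psi](t).
\end{equation}
For a real random variable $\zeta$ we write $\sN(\zeta)=(\E|\zeta|^p)^{2/p}$. We also put $\omega(\tau)=\vartheta(\tau^{-1/2}\wedge N)^{2\gamma}$. Direct integration gives
\begin{equation}\label{omega}
\int d_\tau(\nabla_y)\,\varrho(dy)\le C\omega(\tau),\qquad \omega(\tau)\le\tau^{-\gamma},\qquad \e\int_0^T\tau^{-1/2}\omega(\tau)^2d\tau\le C\bar\kappa_\e .
\end{equation}

\begin{lemma}\label{conv}
Let $a_k^2\le C_0w_k$, let $K$ be of class $\Lambda$, and let $f\in\cA_G$. Write $\tau=t-s$ and $\varsigma=\frac12+\gamma+\theta+\frac3p<1$. For $m\in\{2,q\}$ put $\Gamma_m=\sN([\Phi(s)]_m)+\omega(\tau)\sN(\|\Phi(s)\|_{L^m})$. Then
\begin{align}
\|J_K[\Phi](t)\|_r^2&\le C\Lambda^2G^2\int_0^t\tau^{-r-\gamma'}\|\Phi(s)\|_X^2\,ds,\label{E1}\\
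\sN(\|M_K[\Phi](t)\|_{C^\theta})&\le C\Lambda^2\e\int_0^t\tau^{-\varsigma}\,\sN(\|\Phi(s)\|_X)\,ds,\label{E2}\\
\sN(\|M_K[\Phi](t)\|_{L^m})&\le C\Lambda^2\e\int_0^t\tau^{-1/2}\,\Gamma_m\,ds,\label{E3}\\
\sN([M_K[\Phi](t)]_m)&\le C\Lambda^2\e\int_0^t\tau^{-1/2}\omega(\tau)\,\Gamma_m\,ds.\label{E4}
\end{align}
The constants are proportional to $C_0$.
\end{lemma}
\begin{proof}
The bound \eqref{E1} follows from \eqref{K1}, \eqref{drift} and the Cauchy--Schwarz inequality.

Let $k_\tau(x,z)$ be the kernel of $\sD K_\tau$. The stochastic integral $\sD M_K[\Phi](t,x)$ has quadratic variation $\e\int_0^t|k_\tau(x,\cdot)\Phi(s)|_a^2ds$. Put $\theta'=\theta+2/p$. We have $\|\dirac_x\|_{-1/2-\theta'}\le C$ and $\|\nabla_y\dirac_x\|_{-1/2-\theta'}\le C|y|^{\theta'}$. By Lemma \ref{norms} and \eqref{K1}, the integrand is thus at most $C\Lambda^2\tau^{-\varsigma}\|\Phi\|_X^2$, with an extra factor $|y|^{2\theta'}$ when $\sD=\nabla_y$. The Burkholder inequality and Kolmogorov's criterion give \eqref{E2}.

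For the last two bounds, \eqref{leib} gives
\[
|k_\tau(x,\cdot)\Phi|_a^2\le C\iint\Big(k_\tau(x,z)^2|\nabla_{y'}\Phi(z)|^2+|\nabla^z_{y'}k_\tau(x,z)|^2\Phi(z+y')^2\Big)dz\,\varrho(dy').
\]
By \eqref{K2} and self-adjointness, the integrals of $k_\tau^2$ in $x$ and in $z$ are at most $C\Lambda^2\tau^{-1/2}d_\tau(\sD)$. Those of $|\nabla^z_{y'}k_\tau|^2$ obey the same bound multiplied by $d_\tau(\nabla_{y'})$. Schur's test on $L^{m/2}$ and \eqref{omega} yield
\[
\big\|\,|k_\tau(x,\cdot)\Phi|_a\big\|_{L^m_x}^2\le C\Lambda^2\tau^{-1/2}d_\tau(\sD)\big([\Phi]_m^2+\omega(\tau)\|\Phi\|_{L^m}^2\big).
\]
Now apply the Burkholder inequality in $L^m$ \cite{NVW}, in the form
\[
\sN\Big(\Big\|\sum_k\int F_k\,dW_k\Big\|_{L^m}\Big)\le C\int\sN\Big(\Big\|\Big(\sum_kF_k^2\Big)^{1/2}\Big\|_{L^m}\Big)ds .
\]
The choice $\sD=I$ gives \eqref{E3}. The choice $\sD=\nabla_y$, integrated against $\varrho(dy)$, gives \eqref{E4}.
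\end{proof}

\begin{proposition}\label{wp}
Under Assumption \ref{A1}(a), Eq.~\eqref{cshe} has a unique solution in the class $\sup_tt^{2b}\sN(\|\Psi(t)\|_X)<\infty$. Put $M=M_P[\Psi]$ and $R=\Psi-M$. Uniformly in $\e\le1$, $\mu\in\cM$ and $f\in\cA_G$,
\begin{equation}\label{apriori}
\sN(\|\Psi(t)\|_X)+\sN(\|R(t)-P_t\mu\|_r)\le Ct^{-2b},\qquad \sN(\|M(t)\|_{C^\theta})\le C\e t^{-2b}.
\end{equation}
The laws of $R$ are tight in $C((0,T];\cH^r)$.
\end{proposition}
\begin{proof}
Lemma \ref{norms} and \eqref{K1} give $\|P_t\mu\|_X\le Ct^{-b}\|\mu\|_{-1/2-1/(2p)}\le Ct^{-b}$. As $2b<1$, splitting at $t/2$ shows that every decreasing $\chi\ge0$ satisfies
\[
\int_0^t\chi(t-s)s^{-2b}ds\le Ct^{-2b}\int_0^t\chi .
\]
Let $n_0(\Phi)^2=\sup_tt^{2b}e^{-\lambda t}\sN(\|\Phi(t)\|_{L^p})$, and define $n_1$ in the same way with $[\cdot]_q$. Put $\mathcal T=J_P+M_P$. With one exception, the time kernels in \eqref{E1}, \eqref{E2} and \eqref{E4} are bounded by fixed integrable powers of $\tau$. The exception is $\e\tau^{-1/2}\omega^2$. It multiplies only $\sN(\|\Phi\|_{L^q})$, and its integral is bounded by \eqref{omega}. Hence, as $\lambda\to\infty$,
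\[
n_0(\mathcal T\Phi)\le o(1)(n_0+n_1)(\Phi),\qquad n_1(\mathcal T\Phi)\le o(1)(n_0+n_1)(\Phi)+C_*n_0(\Phi).
\]
For large $\lambda$, $\mathcal T$ is a contraction in the norm $4(C_*+1)n_0+n_1$, uniformly in $\e$. This gives existence, uniqueness and \eqref{apriori}.

Fix $t_0>0$. The variable $\Xi=1+\|\Psi\|_{L^2(0,T;X)}+\|\Psi\|_{L^p(t_0/2,T;X)}$ has bounded expectation. Split \eqref{E1} at $t_0/2$. As $r+\gamma'+2/p<1$, H\"older's inequality gives $\sup_{[t_0,T]}\|R\|_r\le C\Xi$, and the same holds for a slightly larger $r$. Let $1/m=1/2+1/p$. By \eqref{drift}, $\Psi g_f$ is bounded by $C\Xi$ in $L^1(0,T;\cH^{-\gamma'})$ and in $L^m(t_0/2,T;\cH^{-\gamma'})$. Then \eqref{K1} and Young's inequality give
\begin{equation}\label{RH1}
\|R\|_{L^m(t_0,T;\cH^1)}\le C\Xi,\qquad\text{and}\qquad\partial_tR=(\Delta+V_\e)R+\Psi g_f\quad\text{in }\cH^{-1}.
\end{equation}
So $\partial_tR$ is bounded by $C\Xi$ in $L^m(t_0,T;\cH^{-1})$. Tightness follows from the Arzel\`a--Ascoli theorem.
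\end{proof}

The solution is the limit of its Picard iterates. Hence it does not depend on the auxiliary parameters, and by Girsanov's theorem the controlled solution is the uncontrolled one evaluated at $W+\e^{-1/2}\int_0^\cdot f$.

\begin{lemma}\label{gal}
Fix $\e$, and suppose that $a_k=O(k^{\gamma_1})$ for some $\gamma_1<1/4$; this holds under Assumption \ref{A1}(a). Let $f=0$. Let $\Psi^n$ be the solution with $a_k$ replaced by $a_k\mathbf 1_{k\le n}$ in both $B$ and $V_\e$. Then $\|\Psi^n(t)-\Psi(t)\|_{L^\infty}\to0$ in probability for $t>0$, and $\Psi(t)\ge0$.

If $\Tr(A^{-1}Q_\e)<\infty$ and $u^x$ is the mild solution from $x\in H$, then the solution with $\mu\propto e^{h_x/2}$ is, at each time $t$, a nonnegative multiple of $e^{h_{u^x(t)}/2}$. Moreover,
\begin{equation}\label{maxp}
\osc\big(h_{u^x(t)}-h_{u^0(t)}\big)\le\osc h_x .
\end{equation}
\end{lemma}
\begin{proof}
Under Assumption \ref{A1}(a), either $N<\infty$ and $(a_k)$ is bounded, or $N=\infty$ and $\gamma<1/4$. So the growth condition holds.

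Use the preceding estimates with $\vartheta=1$, $N=\infty$, a positive $\gamma\in(\gamma_1,1/4)$, and constants depending on $\e$. For the sequence $a_k\mathbf 1_{k>n}$ the constant $C_0$ tends to $0$. By \eqref{PP}, $P-P^n$ is of class $o(1)$. Thus the uniform contractions $\mathcal T^n$ converge in norm to $\mathcal T$, and $\Psi^n\to\Psi$ in the norm $n_0+n_1$. Then \eqref{E2} gives uniform convergence.

If $B^n$ is the truncated noise, $e^{-\sqrt\e B^n}\Psi^n$ solves a parabolic equation whose coefficients are continuous in time and smooth in space. So all the remaining claims hold for $\Psi^n$, by the maximum principle and the classical Cole--Hopf transformation. They pass to the limit. Indeed, when the trace is finite, the truncations of $Z$ converge in probability in $L^4((0,T)\times(0,1))$, and in $H$ at each time, so the mild solutions converge in $H$.
\end{proof}

\begin{lemma}\label{H1}
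Let Assumption \ref{A1}(a) hold, let $T\ge2$, and suppose $s_\e:=\e\sum a_k^2<\infty$. If $f=0$, then $\Psi(T)\in\cH^1$ a.s. If $a_k\le Ck^{\alpha-1}$ with $\alpha<1$ and $s_\e\to0$, then for any $\mu_\e\in\cM$ and $f_\e\in\cA_G$ the laws of $\Psi_\e(T)$ are tight in $\cH^1$.
\end{lemma}
\begin{proof}
Here $\|V_\e\|_{L^\infty}\le s_\e$, so
\[
\Psi(T)=S_1\Psi(T-1)+\int_{T-1}^TS_{T-s}(\Psi g_f+V_\e\Psi)\,ds+\sqrt\e\int_{T-1}^TS_{T-s}(\Psi\,dB).
\]
By \eqref{apriori}, $\sN(\|\Psi(s)\|_{C^\theta})\le C$ on $[T-1,T]$. The first term is bounded in $\cH^2$. The term with $V_\e$ is $O(s_\e)$ in $L^2(\Omega;\cH^1)$. Splitting $\Phi$ at frequency $k/2$ gives
\[
\|S_\tau(\Phi c_k)\|_1^2\le C\big(k^2e^{-\tau k^2}+\tau^{-1+\theta/2}\big)\|\Phi\|_{\theta/2}^2 .
\]
Hence the stochastic integral has second moment $O(s_\e)$ in $\cH^1$. Finally, with $\eta=\min\{1-\alpha,\theta/2\}$ we have $\|\Psi g_f\|_\eta\le C\|\Psi\|_{C^\theta}\|f\|_H$. So the control term is bounded in $L^2(\Omega;\cH^{1+\eta/2})$.
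\end{proof}

\subsection{Invariant measures}

\begin{proposition}\label{inv}
Let Assumption \ref{A1}(a) hold, and let $\e$ be small and $f=0$. For each $\mu\in\cM$ and $t\ge1$, $\min\Psi(t)>0$ a.s. The process $\Psi(t)/\ip{\Psi(t),1}$ is a Feller process on $\cM$ with a unique invariant measure. Let $\nu_\e$ be the image of that measure under $\Psi\mapsto2D\log\Psi$. Then $\nu_\e$ is a measure on $E^\theta$. If $\Tr(A^{-1}Q_\e)<\infty$, it is the unique invariant measure on $H$ of the mild solution.
\end{proposition}
\begin{proof}
We have $\|S_1\mu-1\|_{L^\infty}\le2\sum_{k\ge1}e^{-\lambda_k}<1/100$. By \eqref{PP} and \eqref{apriori}, for small $\e$ and all $\mu$,
\begin{equation}\label{near}
\mathbb P\big(\|\Psi(1)-1\|_{L^\infty}\le\tfrac12\big)\ge\tfrac34 .
\end{equation}
Let $\Omega_+=\{\min\Psi(1)>0\}$. Shift $W$ by $\int_0^\cdot f$, where $f$ is deterministic, bounded and has finitely many nonzero coordinates. This adds a bounded potential to the equation for $\Psi^n$. So it changes $\Psi^n(1)$, and hence $\Psi(1)$, by a factor between $e^{-C}$ and $e^C$. Thus $\Omega_+$ is a.s.\ invariant under these shifts. By the Cameron--Martin formula, $\mathbf 1_{\Omega_+}-\mathbb P(\Omega_+)$ is orthogonal to the corresponding stochastic exponentials, which span a dense subspace of $L^2$. Hence $\mathbb P(\Omega_+)\in\{0,1\}$, and \eqref{near} gives $\mathbb P(\Omega_+)=1$.

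By uniqueness the solution can be restarted at any time. So its mass is a.s.\ positive at each time, and $\min\Psi(t)>0$ for $t\ge1$. The solution is linear and bounded in $\mu\in\cH^{-1/2-1/(2p)}$, which gives the Feller property. As $\cM$ is compact, an invariant measure exists. Every invariant measure is carried by positive densities in $C^\theta$, for each $\theta<\frac12-\gamma$.

For uniqueness we use Birkhoff's argument. Let $\Psi,\Psi'$ be solutions with the same noise and positive continuous initial data. Let $\underline m_j$ and $\overline m_j$ be the minimum and maximum of $\Psi'(j)/\Psi(j)$. They are nondecreasing and nonincreasing in $j$, respectively. Let $\Phi_1,\Phi_2$ be the values at time $j+1$ of $\Psi'-\underline m_j\Psi$ and $\overline m_j\Psi-\Psi'$. If $\underline m_j<\overline m_j$, then
\[
\frac{\Psi'(j+1)}{\Psi(j+1)}=\underline m_j+(\overline m_j-\underline m_j)\frac{\Phi_1}{\Phi_1+\Phi_2}.
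\]
By \eqref{near}, with conditional probability at least $1/2$ the ratio $\Phi_1/\Phi_2$ varies by a factor at most $9$. The last fraction then has oscillation at most $1/2$. So $\overline m_j-\underline m_j\to0$ a.s., and uniqueness follows. The last claim follows from Lemmas \ref{gal} and \ref{H1}.
\end{proof}

When $\Tr(A^{-1}Q_\e)=\infty$, the invariant measure of \eqref{sbe} always means this $\nu_\e$. By Lemma \ref{gal}, the underlying dynamics is the limit of \eqref{sbe} with spectrally truncated noise, without any counterterm.

\subsection{Limits of controlled paths}

Write $Y[\Phi]=M_S[\Phi]$. This process tends to $0$ uniformly in space, but its energy $|Y[\Phi]|_a^2$ need not.

\begin{lemma}\label{energy}
Let Assumption \ref{A1} hold. Let $\Phi=\Phi_\e$ and $\Phi'=\Phi'_\e$ be even and predictable, with $\sN(\|\Phi(t)\|_X+\|\Phi(t)\|_{C^\theta})$ bounded in $\e$ and $t$, and likewise for $\Phi'$. Let $\psi=\psi_\e$ be bounded in $L^2(\Omega\times(0,T);\cH^r)$. Then, in $L^1(\Omega)$,
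\[
\int_0^T\Big(\ip{Y[\Phi],Y[\Phi']}_a-\frac\kappa{32}\ip{\Phi,\Phi'}\Big)dt\to0,\qquad \int_0^T\ip{\psi,Y[\Phi]}_a\,dt\to0 .
\]
\end{lemma}
\begin{proof}
Put $Y=Y[\Phi]$. By Lemma \ref{conv}, $\sN(\|Y\|_0)\le C\e$ and $\sN(|Y|_a)\le C(\e+\bar\kappa_\e)$. The second claim follows from
\[
|\ip{\psi,Y}_a|\le C_n\|\psi\|_0\|Y\|_0+Cn^{\gamma-r}\|\psi\|_r|Y|_a ,
\]
on letting $\e\to0$ and then $n\to\infty$.

For the first claim we may take $\Phi'=\Phi$, by polarisation. If $\bar\kappa_\e\to0$, then $\kappa=0$ and the claim is clear. So assume the second alternative in (c). Let $Y_k=\ip{Y,c_k}$ and $\tilde Y=\sum_{k\ge1}a_k^2\lambda_k^{-1}Y_kc_k$. It\^o's formula, applied to finite sums and passed to the limit, gives
\[
\sum_{k\ge1}\frac{a_k^2}{2\lambda_k}Y_k(T)^2+\int_0^T|Y|_a^2dt=\int_0^T\mathcal I_\e(\Phi)\,dt+\sqrt\e\int_0^T\ip{\Phi\tilde Y,dB},
\]
where
\[
\mathcal I_\e(\Phi)=\e\sum_{k\ge1}\frac{a_k^2}{2\lambda_k}|\Phi c_k|_a^2 .
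\]
The first term on the left is at most $C\|Y(T)\|_0^2$. Since $\|\tilde Y\|_{\gamma'}\le C\|Y\|_0$, the martingale has quadratic variation at most $C\e\int\|\Phi\|_X^2\|Y\|_0^2dt$. Both therefore tend to $0$ in $L^1(\Omega)$. It remains to show that
\begin{equation}\label{Ito}
\Big|\mathcal I_\e(\Phi)-\frac\kappa{32}\|\Phi\|_0^2\Big|\le o(1)\big(\|\Phi\|_X+\|\Phi\|_{C^\theta}\big)^2 .
\end{equation}
By \eqref{leib}, $|\Phi c_k|_a^2\le C([\Phi]_2^2+w_k\|\Phi\|_0^2)$. So the seminorm $\mathcal I_\e^{1/2}$ is at most $C(\sqrt\e\,[\Phi]_2+\|\Phi\|_0)$. Truncating the Fourier series of $\Phi$ at degree $n$ thus changes it by at most $C(\sqrt\e\|\Phi\|_X+n^{-\theta/2}\|\Phi\|_{C^\theta})$. If $\Phi$ has degree at most $n$ and $k>n$, then $\Phi c_k$ involves only the modes $k-n,\dots,k+n$, and $\|\Phi c_k\|_0=\|\Phi\|_0$. By (c), $|\Phi c_k|_a^2=a_k^2(1+O_n(1/k))\|\Phi\|_0^2$. Any fixed number of modes contributes $O(\e)\|\Phi\|_0^2$ to $\mathcal I_\e(\Phi)$, and $\e\sum a_k^4/(2\lambda_k)\to\kappa/32$ by \eqref{V}. This proves \eqref{Ito}.
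\end{proof}

The limits of controlled paths solve the \emph{skeleton equation}
\begin{equation}\label{skel}
\partial_t\Psi=\Delta\Psi+\Psi g .
\end{equation}
The \emph{cost} of an even potential $g$ is
\[
\cC(g)=\frac12\int\sum_{k\ge0}\bar a_k^{-2}\ip{g(t),c_k}^2dt,\qquad 0/0:=0 .
\]
Finite cost implies $g\in L^2_t\cH^{-\gamma}$. We call a solution $\Psi\in C((0,T];\cH^r)$ of \eqref{skel} \emph{admissible} if it is even and nonnegative, and $\Psi(t_n)\ne0$ for some sequence $t_n\downarrow0$.

\begin{proposition}\label{limit}
Let Assumption \ref{A1} hold and let $\mu_\e\in\cM$.
\begin{itemize}
\item[(i)] Let $f_\e\in\cA_G$, and let $(\Psi,\mathsf c)$ be a limit in law of $(R_\e,\frac12\int_0^T\|f_\e\|_H^2dt)$. Then a.s.\ $\Psi$ is an admissible solution for some $g$ with $\cC(g)\le\mathsf c$.
\item[(ii)] Let $g=\sum_{k=1}^ng_k(t)c_k$ with $g_k\in C_c^\infty(0,T)$ and $\cC(g)<\infty$. There are $G$ and $f_\e\in\cA_G$ such that $\frac12\int_0^T\|f_\e\|_H^2dt\to\cC(g)$ in probability, and every limit in law of $R_\e$ is an admissible solution for this $g$.
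\end{itemize}
\end{proposition}
\begin{proof}
The limit is nonnegative, since $\Psi_\e\ge0$ and $M_\e\to0$. By \eqref{PP}, $\|P_t1-1\|_{L^\infty}\le C\|V_\e\|_{-1}$ and $\|P_t1\|_{\gamma'}\le C$. With \eqref{drift} and \eqref{apriori}, this gives
\[
\E|\ip{R_\e(t),1}-1|\le C\|V_\e\|_{-1}+Ct^{1/2-b}.
\]
So the mass of the limit tends to $1$ in probability as $t\downarrow0$. It remains to find the equation.

Let $\varphi\in C_c^\infty((0,T)\times\T)$ be even, and put $\mathsf L_\varphi(R)=-\int\ip{R,\partial_t\varphi+\Delta\varphi}dt$. Below, $o(1)$ means convergence to $0$ in probability. By \eqref{RH1} and $\|V_\e\|_{-1}\to0$,
\begin{equation}\label{weak}
\mathsf L_\varphi(R_\e)=\int_0^T\sum_ka_kf_{\e,k}\ip{\varphi\Psi_\e,c_k}\,dt+o(1).
\end{equation}
We claim that
\begin{equation}\label{dec}
\E\int_0^T\big|\varphi\Psi_\e-\varphi R_\e-Y[\varphi\Psi_\e]\big|_a^2dt\to0 .
\end{equation}
First, $M_\e-Y[\Psi_\e]=M_{P-S}[\Psi_\e]$. This tends to $0$ in $L^2(\Omega\times(0,T);X)$, by Lemma \ref{conv} and \eqref{PP}. Second, $\Theta=\varphi Y[\Psi_\e]-Y[\varphi\Psi_\e]$ solves
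\[
(\partial_t-\Delta)\Theta=(\partial_t\varphi+\Delta\varphi)Y[\Psi_\e]-2D\big(Y[\Psi_\e]D\varphi\big),\qquad\Theta(0)=0 .
\]
The energy estimate gives $\E\int\|\Theta\|_1^2dt\le C\,\E\int\|Y[\Psi_\e]\|_0^2dt\le C\e$. This proves \eqref{dec}.

(i) We have $\sup_kk^{-2r}|a_{\e,k}^2-a_{0,k}^2|\to0$, because $r>\gamma$. Hence \eqref{dec} and Lemma \ref{energy} give
\[
\int_0^T|\varphi\Psi_\e|_a^2dt=\int_0^T\sum_{k\ge0}\bar a_k^2\ip{\varphi R_\e,c_k}^2dt+o(1).
\]
Apply the Cauchy--Schwarz inequality in \eqref{weak} and pass to the limit. Almost surely,
\[
\mathsf L_\varphi(\Psi)^2\le2\mathsf c\int_0^T\sum_{k\ge0}\bar a_k^2\ip{\varphi\Psi,c_k}^2dt,
\]
first for a countable dense set of $\varphi$ and then for all $\varphi$. By the Riesz representation theorem, $\mathsf L_\varphi(\Psi)=\int\sum_k\bar a_kf_k\ip{\varphi\Psi,c_k}dt$ for some $(f_k)$ with $\int\sum f_k^2dt\le2\mathsf c$. This is \eqref{skel} with $g=\sum\bar a_kf_kc_k$.

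(ii) Put $\phi=\sum\bar a_k^{-2}g_kc_k$, omitting the terms with $\bar a_k=0$. Define
\[
f_{\e,k}=a_k\ip{\phi+Y[\phi],c_k}.
\]
By Lemma \ref{energy},
\[
\int_0^T\|f_\e\|_H^2dt=\int_0^T\Big(|\phi|_a^2+\frac\kappa{32}\|\phi\|_0^2\Big)dt+o(1)=2\cC(g)+o(1).
\]
Switch $f_\e$ off when this integral reaches $G^2:=2\cC(g)+1$. This happens with vanishing probability. By \eqref{dec} and Lemma \ref{energy}, the integral in \eqref{weak} is then
\[
\int_0^T\ip{\varphi\Psi_\e,\phi+Y[\phi]}_a\,dt+o(1)=\int_0^T\Big(\ip{\varphi R_\e,\phi}_a+\frac\kappa{32}\ip{\varphi R_\e,\phi}\Big)dt+o(1).
\]
The right side equals $\int_0^T\ip{\varphi R_\e,g}\,dt+o(1)$, as required.
\end{proof}

\section{The rate function}\label{s4}

In this section $\bar Q$ is any diagonal covariance with eigenvalues $4\lambda_k\bar a_k^2$, where $\bar a_k\le Ck^{\gamma_0}$ for some $\gamma_0\in[-1,\gamma]$. We write $\|g\|$ for the norm of $g$ in $L^2_t\cH^{-\gamma_0}$, so that $\|g\|^2\le C\,\cC(g)$. We also write $U=U_{\bar Q}$ and $\bar U=\bar U_{\bar Q}$.

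\subsection{The skeleton equation}

\begin{lemma}\label{sk}
Let $\|g\|\le G$ on $(0,T)$, and let $\Psi_0\in\cH^r$ be even.
\begin{itemize}
\item[(i)] Eq.~\eqref{skel} has a unique solution in $C([0,T];\cH^r)$ starting from $\Psi_0$, and it is continuous in $(\Psi_0,g)$. If $\Psi_0\in\cH^{1-\gamma_0}$, the solution lies in $C([0,T];\cH^{1-\gamma_0})\cap L^2(0,T;\cH^{2-\gamma_0})$. Weak convergence of $(\Psi_0,g)$ in $\cH^{1-\gamma_0}\times L^2_t\cH^{-\gamma_0}$ implies convergence of the solutions in $C([0,T];\cH^r)$.
\item[(ii)] If $\Psi_0\ge0$ has mass $1$, then
\begin{equation}\label{skb}
\min\Psi(T)\ge c,\qquad\|\Psi(T)-S_T\Psi_0\|_{1-\gamma_0}\le C\|g\|,
\end{equation}
where $c,C>0$ depend only on $T$ and $G$. In particular, admissible solutions are strictly positive.
\item[(iii)] If $\Psi,\Psi'$ are positive solutions with the same $g$, then $\osc\log(\Psi/\Psi')$ is nonincreasing in time.
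\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{prod},
\[
\Big\|\int_0^tS_{t-s}(\Phi g)\,ds\Big\|_r^2\le C\|g\|^2\int_0^t(t-s)^{-r-\gamma}\|\Phi(s)\|_r^2\,ds .
\]
As $r+\gamma<1$, this gives existence, uniqueness and continuity. For the heat equation, forcing in $L^2_t\cH^s$ produces a solution in $C_t\cH^{s+1}\cap L^2_t\cH^{s+2}$. Apply this with \eqref{prod}, first for $s=\min\{-\gamma_0,1/2\}$ and then for $s=-\gamma_0$, to obtain the stated regularity. Bounded data thus give solutions bounded in $C_t\cH^{1-\gamma_0}\cap W^{1,2}_t\cH^{-\gamma_0}$. These are precompact in $C_t\cH^r$, so $\Psi g$ passes to the limit under weak convergence.

(ii) Lemma \ref{norms} with $\vartheta=1$ and $N=\infty$ gives $\|\Phi g\|_{-\gamma'}\le C\|\Phi\|_{1/2-1/p}\|g\|_{-\gamma}$. The argument of Proposition \ref{wp}, without the stochastic term, then gives $\|\Psi(t)\|_{1/2-1/p}\le Ct^{-b}$ and $\|\Psi(t)-S_t\Psi_0\|_r\le Ct^{-b}\|g\|$. The two regularity steps in (i), started at $T/2$ and $3T/4$, give the second bound in \eqref{skb}. For smooth $g$, the Feynman--Kac formula and Jensen's inequality give
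\[
\Psi(T)\ge S_T\Psi_0\,\exp\Big(\frac1{S_T\Psi_0}\int_0^TS_{T-s}\big(g(s)S_s\Psi_0\big)\,ds\Big).
\]
By continuity this holds for all $g$. The integral is bounded in $\cH^r$ by $C\|g\|$, and $S_T\Psi_0\ge c$. This proves the first bound.

(iii) The equation is linear and preserves positivity.
\end{proof}

The map $\Psi\mapsto u=2D\log\Psi$ matches these solutions with the paths of Definition \ref{defU}. Indeed, given $u$ and $f$, put $g=\sum_{k\ge1}\bar a_kf_kc_k$, so that $2Dg=\sqrt{\bar Q}f$. Choose the mean of the even primitive $h$ of $u$ so that $\partial_th=\Delta h+\frac12u^2+2g$. For some $s\in[\gamma,1/2)$ we have $h\in C_t\cH^{1-s}\cap L^2_t\cH^{2-s}$ and $\partial_th\in L^2_t\cH^{-s}$. The chain rule holds in this class, by mollification and \eqref{prod}. So $e^{h/2}$ solves \eqref{skel}. The converse is the same computation, and the mean of $g$ does not affect $u$. Therefore
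\begin{equation}\label{Ucost}
U(\phi)=\inf\big\{\cC(g):\ T>0,\ \Psi(0)=1,\ 2D\log\Psi(T)=\phi\big\}.
\end{equation}

\begin{lemma}\label{quiet}
Let $G>0$.
\begin{itemize}
\item[(i)] For admissible solutions with $\|g\|\le G$, the values $2D\log\Psi(t)$, $t\ge2$, lie in a fixed ball of $H^{-\gamma_0}$.
\item[(ii)] For each $\eta>0$ there is $n$ such that every admissible solution on $(0,n]$ with $\|g\|\le G$ satisfies $\|2D\log\Psi(j)\|_{H^{-\gamma_0}}\le\eta$ at some integer $j\in[1,n]$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), normalise the mass at time $t-1$ and apply \eqref{skb} on $[t-1,t]$. For (ii), note that $\|S_{n_1}\Psi_0-1\|_2\le Ce^{-\pi^2n_1}$ when $\Psi_0\ge0$ has mass $1$. Choose $n_1$ large. Among $n_2$ consecutive intervals of length $n_1$, there is one on which $\|g\|\le G/\sqrt{n_2}$. Apply \eqref{skb} there, with $n_2$ large.
\end{proof}

\subsection{The quasi-potentials}

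\begin{proposition}\label{U}
\begin{itemize}
\item[(i)] The level sets of $\bar U$ are bounded in $H^{-\gamma_0}$, and $\bar U$ vanishes only at $0$. So $\bar U$ is a good rate function on $E^\theta$, and also on $H$ if $\gamma_0<0$.
\item[(ii)] If $cA^\alpha\le\bar Q\le CA^\alpha$ with $0\le\alpha<3/2$, then $\bar U=U$, and $U(\phi)<\infty$ exactly when $\phi\in H^{1-\alpha}$.
\item[(iii)] $U_{\zeta A}(\phi)=\|\phi\|_H^2/\zeta$ for $\zeta>0$.
\item[(iv)] If $1\le\alpha<3/2$, $\zeta>0$ and $0\ne\phi\in H^{1-\alpha}$, then $U_{A^\alpha+\zeta A}(\phi)<U^\alpha(\phi)$.
\item[(v)] If $\alpha\ge3/2$, some level set of $U^\alpha$ is not precompact in $E^0$.
\end{itemize}
\end{proposition}
\begin{proof}
We shift the paths in \eqref{Ucost} so that they end at time $0$, and extend them to $(-\infty,0]$ by $\Psi=1$, $g=0$.

(i) Boundedness follows from Lemma \ref{quiet}(i). If the cost tends to $0$, then \eqref{skb} on $[-n,0]$, with $n$ arbitrary, shows that the endpoint tends to $0$.

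(ii) Take $\gamma_0=\alpha-1$. For $\phi\in H^{1-\alpha}$ consider $u(t)=te^{-(1-t)A}\phi$ on $[0,1]$. Its norms in $C_tH^{1-\alpha}$ and $L^2_tH^{2-\alpha}$, and that of $\partial_tu$ in $L^2_tH^{-\alpha}$, are at most $C\|\phi\|_{H^{1-\alpha}}$. By \eqref{prod}, $\|D(u^2)\|_{H^{-\alpha}}\le C\|u\|_{H^{1-\alpha}}\|u\|_{H^{2-\alpha}}$. Hence
\begin{equation}\label{connect}
U(\phi)\le C\big(\|\phi\|_{H^{1-\alpha}}^2+\|\phi\|_{H^{1-\alpha}}^4\big).
\end{equation}
Now let $\phi_n\to\phi$ in $E^0$, and let $(\Psi_n,g_n)$ reach $\phi_n$ with $\cC(g_n)\to\mathsf c<\infty$. Fix a small $\eta$. By Lemma \ref{quiet}(ii), along a subsequence there is a fixed time $-j<0$ with $\|2D\log\Psi_n(-j)\|_{H^{1-\alpha}}\le\eta$. Normalise the mass at time $-j$ and take weak limits. Lemma \ref{sk}(i) gives a path of cost at most $\mathsf c$ from a point of norm at most $\eta$ to $\phi$. By \eqref{connect}, $U(\phi)\le\mathsf c+C\eta^2$. So $U$ is lower semi-continuous.

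(iii) Along a path of finite cost,
\[
\tfrac12\tfrac d{dt}\|u\|_H^2=-\|u\|_{H^1}^2+\sqrt\zeta\ip{f,A^{1/2}u}\le\tfrac\zeta4\|f\|_H^2 .
\]
This gives the lower bound. Conversely, let $v$ solve the unforced Burgers equation from $-\phi$, and put $u(t)=-v(-t)$. Then $\partial_tu+Au-\frac12D(u^2)=2Au$. The cost on $[-T,0]$ is $\frac2\zeta\int_0^T\|v\|_{H^1}^2dt\le\|\phi\|_H^2/\zeta$. Since $v(T)\to0$ in $H$, \eqref{connect} completes the proof.

(iv) Let $g_n$ be a minimising sequence of mean zero for $U^\alpha(\phi)$, converging weakly to $g$ in $L^2(-\infty,0;\cH^{1-\alpha})$. If $g=0$, Lemma \ref{sk}(i) shows that $\phi=2D\log S_j\Psi_0$ for every $j$, with a positive $\Psi_0$ depending on $j$. This forces $\phi=0$. So $g\ne0$. The cost of $g_n$ for $A^\alpha$ minus its cost for $A^\alpha+\zeta A$ is a bounded, positive definite quadratic form in $g_n$. By weak lower semi-continuity, its lower limit is positive.

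(v) Let $\chi\in C_c^\infty(\mathbb R)$ be odd and nonzero. For a time $\ell^2$, use the potential $g=\eta\ell^{-2}\chi((\xi-\frac12)/\ell)$ on $[0,1]$, extended evenly. Then $|\ip{g,c_k}|\le C\eta\ell^{-1}\min\{k\ell,(k\ell)^{-1}\}$. Since $\bar a_k^2\ge ck$, the cost is at most $C\eta^2$, uniformly in small $\ell$. Uniformly in space,
\[
\log\Psi(\ell^2)=\int_0^{\ell^2}S_sg\,ds+O(\eta^2).
\]
At $\xi=\frac12+\ell y$, the integral converges to $\eta\int_0^1e^{s\partial_y^2}\chi(y)\,ds$, which is not constant. For small fixed $\eta$, the primitives of the endpoints are therefore not equicontinuous.
\end{proof}

\section{LDP for the invariant measures}\label{s5}

\begin{condition}\label{A2}
$Q_\e$ is given by \eqref{Q}, with $0\le\alpha<3/2$ and $\beta>0$. If $\alpha\ge5/4$, then $\delta(\e)>0$ and $\beta>\alpha-1/2$.
\end{condition}

\begin{theorem}\label{main}
Let Assumption \ref{A2} hold, let $0\le\theta<\min\{\frac12,\frac32-\alpha\}$, and let $\kappa_\e$ be given by \eqref{kappa}. In cases (i)--(iii) below, Eq.~\eqref{sbe} has a unique invariant measure $\nu_\e$ for small $\e$, and the rate functions are good.
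\begin{itemize}
\item[(i)] If $\kappa_\e\to0$, then $\nu_\e$ satisfies the LDP in $E^\theta$ with rate function $U^\alpha$. This is always the case when $\alpha<5/4$.
\item[(ii)] If $\kappa_\e\to\kappa\in(0,\infty)$, then $\nu_\e$ satisfies the LDP in $E^\theta$ with rate function $U_{A^\alpha+\kappa A/8}$.
\item[(iii)] If $\kappa_\e\to\infty$ and $\e\kappa_\e\to0$, then $\nu_\e$ satisfies the LDP in $E^\theta$ with speed $(\e\kappa_\e)^{-1}$ and rate function $8\|\cdot\|_H^2$, taken to be infinite outside $H$.
\item[(iv)] If $\liminf\e\kappa_\e>0$, no sequence of invariant measures converges weakly to the Dirac mass at $0$ in $E^0$.
\end{itemize}
Consequently, the LDP in $E^\theta$ with speed $1/\e$ and rate function $U^\alpha$ holds if and only if $\kappa_\e\to0$.
\end{theorem}

\begin{theorem}\label{thmH}
Let Assumption \ref{A2} hold, and let $\Tr(A^{-1}Q_\e)<\infty$ for each $\e$. The invariant measures satisfy the LDP in $H$ with good rate function $U^\alpha$ if and only if
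\[
\alpha<1\qquad\text{and}\qquad\e\Tr(A^{-1}Q_\e)\to0 .
\]
\end{theorem}

Suppose $\delta>0$ and $\beta>\alpha-1/2$. The condition $\e\Tr(A^{-1}Q_\e)\to0$ is void for $\alpha<1/2$. It reads $\e\log(1/\delta)\to0$ for $\alpha=1/2$, and $\e\delta^{-(2\alpha-1)/(2\beta)}\to0$ for $\alpha>1/2$. Likewise, $\kappa_\e\to0$ reads $\e\log(1/\delta)\to0$ for $\alpha=5/4$, and $\e\delta^{-(4\alpha-5)/(2\beta)}\to0$ for $\alpha>5/4$. The positive statements are special cases of the following theorem.

\begin{theorem}\label{general}
Under Assumption \ref{A1}, $\nu_\e$ satisfies the LDP in $E^\theta$, for every $0\le\theta<\frac12-\gamma$, with good rate function $\bar U_{\bar Q}$, where $\bar Q=Q_0+\frac\kappa8A$. If also $\sigma_{\e,k}\le Ck^\alpha$ for some $\alpha\in[0,1)$ and $\e\Tr(A^{-1}Q_\e)\to0$, the LDP holds in $H$.
\end{theorem}

We prove Theorem \ref{general} by verifying \eqref{laplace}. It suffices to treat $\theta>0$. In the first case put $\cE=E^\theta$ and $\gamma_0=\gamma$. In the second put $\cE=H$ and $\gamma_0=\alpha-1$, noting that then $\kappa=0$. Closed balls of $H^{-\gamma_0}$ are compact in $\cE$, so on them the topologies of $\cE$ and $E^0$ agree. Fix a bounded continuous $F$ on $\cE$. By Proposition \ref{U}(i), $\inf(F+\bar U)=\inf(F+U)$.

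For $T\ge2$ write $u^{\mu,f}_\e=2D\log\Psi_\e(T)$, where $\Psi_\e$ solves \eqref{cshe}. Put $L_\e(\mu)=-\e\log\E\exp(-F(u_\e^{\mu,0})/\e)$. Invariance gives
\begin{equation}\label{sandwich}
\inf_{\mu\in\cM}L_\e(\mu)\le-\e\log\int e^{-F/\e}d\nu_\e\le\sup_{\mu\in\cM}L_\e(\mu).
\end{equation}
The variational representation of \cite{BD} states that
\begin{equation}\label{BD}
L_\e(\mu)=\inf_{G>0}\ \inf_{f\in\cA_G}\E\Big[\frac12\int_0^T\|f\|_H^2dt+F(u_\e^{\mu,f})\Big].
\end{equation}
Near-minimisers have expected cost at most $2\|F\|_\infty+1$. By stopping them, one can fix $G=G(\eta,\|F\|_\infty)$ at the price of an error $\eta$ in \eqref{BD}.

Suppose that $R_\e\to\Psi$ in law, as in Proposition \ref{limit}. Then $\Psi_\e(T)\to\Psi(T)$ in law in $C^\theta$ by \eqref{apriori}. If $\cE=H$, the convergence holds in $\cH^1$ by Lemma \ref{H1}. The limit is strictly positive by Lemma \ref{sk}(ii). So, jointly with the costs,
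\begin{equation}\label{endconv}
u_\e^{\mu_\e,f_\e}\to2D\log\Psi(T)\quad\text{in law in }\cE .
\end{equation}

\subsection{Lower bound}

\begin{proposition}\label{lower}
$\limsup_{\e\to0}-\e\log\int e^{-F/\e}d\nu_\e\le\inf(F+U)$.
\end{proposition}
\begin{proof}
Let $g$ be a potential on $(0,T_1)$ of the form in Proposition \ref{limit}(ii). Let $\phi=2D\log\Psi(T_1)$ be its endpoint when $\Psi(0)=1$. Put $T=T_0+T_1$, and let $\tilde g$ vanish up to time $T_0$ and then follow $g$. Every admissible solution for $\tilde g$ has $\osc\log\Psi(T_0)\le Ce^{-\pi^2T_0}$ for large $T_0$. By Lemma \ref{sk}(iii), its endpoint is within $Ce^{-\pi^2T_0}$ of $\phi$ in $E^0$. By Lemma \ref{quiet}(i), the endpoint lies in a fixed ball of $H^{-\gamma_0}$. So, given $\eta>0$ and $T_0$ large, $F\le F(\phi)+\eta$ at all these endpoints.

Choose $\mu_\e$ that nearly maximises $L_\e$. Insert in \eqref{BD} the controls of Proposition \ref{limit}(ii) for $\tilde g$. By \eqref{sandwich} and \eqref{endconv}, the upper limit is at most $\cC(g)+F(\phi)+\eta$. Such $g$ are dense among potentials of mean zero in the norm $\cC^{1/2}$. Lemma \ref{sk}(i) and \eqref{Ucost} finish the proof.
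\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{upper}
$\liminf_{\e\to0}-\e\log\int e^{-F/\e}d\nu_\e\ge\inf(F+U)$.
\end{proposition}
\begin{proof}
Choose $\mu_\e$ and $f_\e\in\cA_G$ that are nearly optimal in \eqref{sandwich} and \eqref{BD}. By Propositions \ref{wp} and \ref{limit}(i) and by \eqref{endconv}, the lower limit is at least
\[
\inf\big\{\cC(g)+F(2D\log\Psi(T)):\ \Psi\text{ is admissible on }(0,T]\text{ with potential }g\big\},
\]
for every $T\ge2$. Only $g$ with $\cC(g)\le2\|F\|_\infty+1$ matter here. Fix $\eta>0$. For large $T$, Lemma \ref{quiet}(ii) gives a time $j<T$ with $\osc\log\Psi(j)\le\eta$. Let $\phi'$ be the endpoint of the solution that starts from $1$ at time $j$ with the same potential. Then $U(\phi')\le\cC(g)$. By Lemma \ref{sk}(iii), $\phi'$ is within $2\eta$ of $2D\log\Psi(T)$ in $E^0$. Both points lie in a fixed ball of $H^{-\gamma_0}$, on which $F$ is uniformly continuous for the norm of $E^0$. Let $\eta\to0$.
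\end{proof}

Propositions \ref{lower}, \ref{upper} and \ref{U}(i) prove Theorem \ref{general}.

\subsection{Necessity of the scaling conditions}

\begin{lemma}\label{necH}
If $\Tr(A^{-1}Q_\e)<\infty$ and invariant measures $\nu_\e$ converge weakly to the Dirac mass at $0$ in $H$, then $\e\Tr(A^{-1}Q_\e)\to0$.
\end{lemma}
\begin{proof}
Otherwise, along a subsequence, $\E\|Z(1)\|_H^2$ is bounded below. For a small fixed $\eta$, choose $t_\e\le1$ with $\E\|Z(t_\e)\|_H^2=\eta^2$. Let $u(0)$ have law $\nu_\e$. We have $\|e^{-tA}D\phi\|_H\le Ct^{-3/4}\|\phi\|_{L^1}$. So \eqref{mild} and H\"older's inequality give, for $t\le t_\e$,
\[
\|v(t)\|_H\le\|u(0)\|_H+C\sup_{s\le t}\|v(s)\|_H^2+C\zeta,\qquad\zeta=\|Z\|_{L^{10}(0,t_\e;H)}^2 .
\]
Gaussian moment bounds give $\E\zeta\le C\eta^2$. With probability $1-C\sqrt\eta-o(1)$, both $\zeta$ and $\|u(0)\|_H$ are at most $\eta^{3/2}$. By continuity of $v$, we then have $\|v(t_\e)\|_H\le C\eta^{3/2}$. The Paley--Zygmund inequality gives $\mathbb P(\|Z(t_\e)\|_H\ge\eta/2)\ge3/16$. Thus $\nu_\e(\|u\|_H\ge\eta/4)\ge1/8$ for small $\eta$ and $\e$, a contradiction.
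\end{proof}

Under Assumption \ref{A2} with $\alpha\ge5/4$, put $\gamma=\alpha-1$, $\vartheta=1$ and $N=\delta^{-1/(2\beta)}$. Then $a_k^2=\lambda_k^\gamma/(4+4\delta\lambda_k^\beta)$. It is at most $Cw_k$, and it is comparable with $w_k$ for $k\le N$. Hence
\begin{equation}\label{family}
a_k^2\le C_0w_k,\qquad c\kappa_\e\le\bar\kappa_\e\le C\kappa_\e,\qquad|\log(a_{k+1}/a_k)|\le C_0/k .
\end{equation}

\begin{lemma}\label{noconc}
Statement (iv) of Theorem \ref{main} holds.
\end{lemma}
\begin{proof}
Here $\alpha\ge5/4$, so \eqref{family} holds and $\Tr(A^{-1}Q_\e)<\infty$. Fix a small $\eta>0$ and let $\e\le\eta^2$. Put $\ell=\eta/(\e\kappa_\e)\le1/2$ and $T=\ell^2$. The constants below are independent of $\eta$ and $\e$. By \eqref{V}, $T^{1/4}\|V_\e\|_{-1}\le C\sqrt\eta$. So on $(0,T]$, $P$ is of class $C$ and $P-S$ is of class $C\sqrt\eta$. Let
\[
y_0(\Phi)=\sup_{t\le T}\sN(\|\Phi(t)\|_0),\qquad y_1(\Phi)=\kappa_\e^{-1}\sup_{t\le T}\sN([\Phi(t)]_2).
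\]
Since $\e\int_0^T\tau^{-1/2}d\tau=2\eta/\kappa_\e$, the bounds \eqref{E3}, \eqref{E4} and \eqref{omega} give
\begin{equation}\label{yy}
y_0(M_K[\Phi])\le C\Lambda^2(\e y_0+\eta y_1)(\Phi),\qquad y_1(M_K[\Phi])\le C\Lambda^2(y_0+\e y_1)(\Phi).
\end{equation}
The solution with $\Psi(0)=1$ is $\Psi=\sum_nI_n$, where $I_0=P_t1$ and $I_{n+1}=M_P[I_n]$. By \eqref{PP}, $\|I_0-1\|_{1,t}^2\le Ct^{1/2}\e\kappa_\e$. Together with $[\phi]_2^2\le Ct^{-\gamma}\|\phi\|_{1,t}^2$, this gives $y_0(I_0-1)\le C\eta$ and $y_1(I_0-1)\le C\e$. By \eqref{yy}, $M_P$ multiplies $y_0+\sqrt\eta\,y_1$ by at most $C\sqrt\eta$. So $y_0(\Psi)\le C$.

Put $\tilde I_1=Y[1]$ and $\tilde I_2=Y[\tilde I_1]$. Then
\[
I_1-\tilde I_1=M_P[I_0-1]+M_{P-S}[1],\qquad I_2-\tilde I_2=M_P[I_1-\tilde I_1]+M_{P-S}[\tilde I_1].
\]
By \eqref{yy}, the pair $(y_0,y_1)$ is at most $C(\e,1)$ for $\tilde I_1$ and at most $C(\e,\eta)$ for $I_1-\tilde I_1$. Therefore $y_0(I_2-\tilde I_2)\le C\eta^2$.

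The coordinates of $\tilde I_1(s)$ are independent. For $k\ge1/\ell$ and $s\ge T/2$, the $k$th has variance at least $c\e a_k^2/\lambda_k$. For $1\le m\le1/\ell\le k$ we have $\ip{c_kc_m,c_{k+m}}^2=1/2$ and $a_{k+m}\ge ca_k$. Also $\e\sum_{k<1/\ell}a_k^4/\lambda_k\le C\e/\ell=o(\kappa_\e)$. It follows that $\E|\tilde I_1(s)c_m|_a^2\ge c\kappa_\e$ for $s\ge T/2$. Hence
\[
\sum_{1\le m\le1/\ell}\E\ip{\tilde I_2(T),c_m}^2=\e\sum_{1\le m\le1/\ell}\int_0^Te^{-2\lambda_m(T-s)}\E|\tilde I_1(s)c_m|_a^2ds\ge c\e\kappa_\e\ell=c\eta .
\]
The $I_n$ lie in different Wiener chaoses. So, for small $\eta$,
\[
\E\|\Psi(T)-\ip{\Psi(T),1}\|_0^2\ge c\eta,\qquad \E\|\Psi(T)\|_0^4\le C .
\]
Let $O_\e=\frac12\osc h_{u^0(T)}$. By Lemma \ref{gal},
\[
\|\Psi(T)-\ip{\Psi(T),1}\|_0\le\min\{1,e^{O_\e}-1\}\|\Psi(T)\|_0 .
\]
Thus $O_\e$ does not tend to $0$ in probability. But if invariant measures concentrated at $0$ in $E^0$, then \eqref{maxp}, with $x$ drawn from $\nu_\e$, would give $O_\e\to0$ in probability.
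\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{thmH}}

If $\alpha<5/4$, choose $\gamma\in(0,1/4)$ with $\alpha-1\le\gamma<\frac12-\theta$, and take $\vartheta=1$, $N=\infty$. Then $\bar\kappa_\e=O(\e)$, so Assumption \ref{A1} holds with $\kappa=0$. If $\alpha\ge5/4$ and $\kappa_\e\to\kappa<\infty$, it holds by \eqref{family}. In both cases $Q_0=A^\alpha$. Proposition \ref{inv}, Theorem \ref{general} and Proposition \ref{U}(ii) give (i) and (ii) of Theorem \ref{main}.

In case (iii), put $\e'=\e\kappa_\e$ and $Q'=Q_\e/\kappa_\e$. This leaves Eq.~\eqref{sbe} unchanged. By \eqref{family}, the pair $(\e',Q')$ satisfies Assumption \ref{A1} with $\vartheta=1/\kappa_\e$. Its limiting covariance is $0$, and $\e'\Tr(A^{-3}Q'^2)=1$. So $\bar Q=A/8$, and Theorem \ref{general} with Proposition \ref{U}(ii),(iii) gives (iii). Statement (iv) is Lemma \ref{noconc}.

If $\kappa_\e\not\to0$, some subsequence falls under (ii), (iii) or (iv). We show that the LDP with speed $1/\e$ and rate function $U^\alpha$ fails in each case. In case (ii), it fails by Proposition \ref{U}(iv) and uniqueness of the rate function. In case (iii), $\e\log\nu_\e(\mathcal B)\to0$ for a small closed ball $\mathcal B$ around $e_1$, whereas $\inf_{\mathcal B}U^\alpha>0$. In case (iv), it fails because a good rate function vanishing only at $0$ forces concentration at $0$. This proves Theorem \ref{main}.

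The sufficiency in Theorem \ref{thmH} follows from Theorem \ref{general} and Proposition \ref{U}(ii). For the necessity, first let $\alpha\ge1$. Then $U^\alpha\le U^1=\|\cdot\|_H^2$, so $U^\alpha$ is not good on $H$. If $\alpha<1$, the LDP forces concentration at $0$ in $H$, and Lemma \ref{necH} applies. \qed

\end{document}
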